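\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{mainprop}[maintheorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
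\newcommand{\DD}{\mathcal{D}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title[Classification of Embeddings into Algebraic Groups]{Classification of Embeddings of Affine Varieties into Linear Algebraic Groups in the Whitney Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that affine $d$-space has a unique embedding, up to automorphisms, into every connected linear algebraic group without non-trivial characters of dimension at least $2d+2$. In the same range, embeddings of any smooth affine $d$-fold into a simple group are classified up to special automorphisms by their homotopy classes, that is, by unstable algebraic $K_1$. The main tool is a version of Nagata's normalization trick for group actions, which keeps morphisms proper while they are being deformed.

Two arguments with zero-cycles mark the limits of these results. The classification fails for $d$-folds in every such complex group of dimension $2d+1\geq 3$. It also fails for flexible targets: in every dimension at least four there is a smooth flexible affine variety with two non-equivalent embeddings of the line. This answers a question of Feller and van Santen.
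\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field $\kk$ is algebraically closed of characteristic zero. Varieties are reduced and may be reducible, and \emph{embeddings} are closed. Two embeddings $f_0,f_1\colon Z\to X$ are \emph{equivalent} if $f_1=\varphi\circ f_0$ for an automorphism $\varphi$ of the variety $X$. They are \emph{specially equivalent} if $\varphi$ can be taken from the group $\SAut(X)$ generated by the $\GG_a$-actions on $X$. Algebraic groups are linear, and a \emph{characterless group} is a connected algebraic group without non-trivial characters. Our first result is the following.

\begin{maintheorem}\label{A}
Let $G$ be a characterless group with $\dim G\geq 2d+2$. Then all embeddings of $\A^d$ into $G$ are equivalent.
\end{maintheorem}

For other sources there is an obstruction. Two morphisms $Z\to G$ are \emph{homotopic} if they are the restrictions of a morphism $Z\times\A^1\to G$ to $Z\times\{0\}$ and $Z\times\{1\}$. The homotopy classes form a group $[Z,G]$, and specially equivalent embeddings have the same class. We show that nothing else obstructs.

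\begin{maintheorem}\label{B}
Let $G$ be a characterless group whose semisimple quotient $S=G/R_u(G)$ has no simple factor of rank one. Let $Z$ be a smooth affine variety with $\dim G\geq 2\dim Z+2$. Then taking homotopy classes gives a bijection
\[
\{\text{embeddings } Z\to G\}/\SAut(G)\;\longrightarrow\;[Z,G]=K_1^S(\OO(Z)).
\]
\end{maintheorem}

Here $K_1^S(A)$ is the quotient of $S(A)$ by its elementary subgroup. For $G=\SL_m$ with $m\geq\max\{3,\dim Z+2\}$ the right-hand side is $SK_1(\OO(Z))$; see \cite{Vas}. Every automorphism preserves the set of null-homotopic morphisms. Hence, in Theorem~\ref{B}, all embeddings of $Z$ into $G$ are equivalent if and only if $K_1^S(\OO(Z))$ is trivial. A version for singular $Z$ and arbitrary characterless $G$ is given in Theorem~\ref{thm.main}.

The dimension bound cannot be lowered for any group of odd dimension.

\begin{mainprop}\label{C}
Let $G$ be a complex characterless group of dimension $2d+1\geq 3$. Then some smooth affine variety of dimension $d$ has two homotopic embeddings into $G$ that are not specially equivalent.
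\end{mainprop}

A smooth affine variety $X$ is \emph{flexible} if $\SAut(X)$ acts transitively on it. Characterless groups are flexible. Feller and van Santen asked whether the line embeds uniquely into every smooth flexible affine variety of dimension at least $4$ \cite[Question~1.2]{FvS19}. The answer is negative.

\begin{maintheorem}\label{D}
For each $n\geq 3$, the smooth flexible complex $n$-fold given by $uv=y_1^n+\dots+y_{n-1}^n-1$ admits two homotopic, non-equivalent embeddings of $\A^1$.
\end{maintheorem}

\subsection*{Context: uniqueness theorems in various settings}

\subsubsection*{Manifolds and affine spaces}
Homotopic embeddings of a closed smooth $d$-manifold into a manifold of dimension at least $2d+2$ are isotopic \cite{Whi}. The algebraic counterpart for the target $\A^n$ is due to Kaliman \cite{Kal91} and Nori--Srinivas \cite{Sri}, after work of Jelonek \cite{Jel}: a smooth affine $d$-fold embeds uniquely into $\A^n$ if $n\geq 2d+2$. Fedorov recently showed that this fails for $n=2d+1$ \cite{Fed}. Our proof of Proposition~\ref{C} adapts his residue argument.

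\subsubsection*{Algebraic groups}
The case $d=1$ of Theorem~\ref{A} was proved over $\CC$ by van Santen for $\SL_m$ \cite{Sta}, and by Feller and van Santen in general \cite{FvS19}. Kaliman and Udumyan extended it to infinitesimal neighborhoods of lines \cite{KU}. In higher dimension, Kaliman studied the problem for quadrics in $\A^m$ and for $\SL_m$, under bounds on $d$ that are linear in $m$ \cite{Kal20}. For $\SL_m$, our theorems allow every $d\leq (m^2-3)/2$.

\subsubsection*{Existence of embeddings}
Our starting point is the theorem of Feller and van Santen that smooth affine $d$-folds embed into simple groups of dimension at least $2d+2$ \cite{FvS23}. Kaliman reached $2d+1$ for products of special linear groups \cite{Kal21}. Theorem~\ref{B} requires an embedding in each homotopy class, which is supplied by Proposition~\ref{prop.exist}.

\subsection*{Proof strategy: keeping a deformation proper}

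A \emph{direction} of $G$ is a non-trivial homomorphism $u\colon\GG_a\to G$. We write $E_G(Z)$ for the group of morphisms $Z\to G$ generated by the maps $u(h)$ with $h\in\OO(Z)$, and we call its elements \emph{elementary}. If $G$ is characterless, it is generated by unipotent elements, so constant maps are elementary.

As in \cite{Sri,FvS19}, one can move $f$ to $u(h)f$ by an automorphism, provided that $f$ induces an embedding into the affine quotient of $G$ by $u$. The same holds for right multiplication. If $f_0^{-1}f_1$ is elementary, then $f_0$ and $f_1$ are joined by a chain of right multiplications. General position takes care of injectivity along this chain, but it does not give properness. We obtain properness in three steps.

\textbf{Step one.} We find an elementary map $\Gamma$, of very large degree, such that left multiplication by $\Gamma$ makes the whole chain proper (Proposition~\ref{prop.push}). As in Nagata's proof of Noether normalization, we use rapidly growing exponents. The part of $Z$ that does not escape to infinity degenerates to a Borel-stable subvariety, as in \cite{Hir}, and this subvariety is too small to contain an orbit.

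\textbf{Step two.} We still have to move $f_i$ to $\Gamma f_i$. We show that this is possible if $f_i$ satisfies finitely many properness conditions that do not depend on the degree of $\Gamma$ (Proposition~\ref{prop.test}).

\textbf{Step three.} We arrange these conditions beforehand, by automorphisms whose effect on $f_i$ is a right multiplication (Proposition~\ref{prop.right}). This changes the chain, which does no harm because the degree of $\Gamma$ is chosen last.

\subsubsection*{Limits of the method}
The proof uses that left and right translations commute, so it does not apply to general homogeneous spaces. Factors of rank one are excluded from Theorem~\ref{B} because null-homotopic maps to $\SL_2$ need not be elementary \cite{Coh}. For $Z=\A^d$ we overcome this by patching as in \cite{Qui}. For general $Z$ we do not know whether homotopic embeddings into such groups are equivalent.

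\section{Pushing subvarieties to infinity}\label{sec.push}

Let $C\supseteq\kk$ be a field and $W$ an affine $C$-scheme of finite type. A \emph{place} of $W$ is a point of $W(K)$, where $K\supseteq C$ carries a Krull valuation $|\cdot|$ that is trivial on $C$. We write $R$ for the valuation ring, and call a $K$-point of an affine scheme \emph{bounded} if it is an $R$-point. By the valuative criterion, a morphism $g$ of affine $C$-schemes of finite type is finite if and only if each place at which $g$ is bounded is itself bounded.

Linear forms $\ell=(\ell_1,\dots,\ell_L)$ on $\A^p$ are \emph{generic over $C$} if their $pL$ coefficients are algebraically independent over $C$. We write $C(\ell)$ for the field they generate. For an integer $a\geq1$ put
\[
s^{(a)}=\bigl(\ell_1^{\,a^L},\ \ell_2^{\,a^{L-1}},\ \dots,\ \ell_L^{\,a}\bigr)\colon\A^p\to\A^L .
\]
The two propositions below are the results of this section. They are proved in Subsection~\ref{subsec.proofs}.

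\begin{prop}\label{prop.push}
Let $M$ be a characterless group and $p\geq 1$. There are $L$ and $\Gamma\in E_M(\A^L)$ with the following property. Suppose that
\begin{enumerate}[label=\alph*),leftmargin=*]
\item $Y$ is an affine $M$-variety in which all orbits of Borel subgroups have dimension at least $d$;
\item $W$ is an affine $C$-scheme of finite type with $\dim W\leq d$, and $g\colon W\to Y_C$, $t\colon W\to\A^p_C$ are morphisms;
\item $\ell$ is generic over $C$, or $p=1$ and every $\ell_j$ is the identity.
\end{enumerate}
Then, for all large $a$, the map $t$ is bounded at each place of $W_{C(\ell)}$ at which $\Gamma(s^{(a)}(t))\cdot g$ is bounded.
\end{prop}

Taking $p=1$ and $\beta=\Gamma\circ s^{(a)}$ gives the following. By inversion, it also holds for right actions.

\begin{corollary}\label{cor.push}
Let finitely many data $(Y,C,W,g,t)$ as in a) and b) be given, with $p=1$. Then there is $\beta\in E_M(\A^1)$, defined over $\kk$, such that for each of them both $t$ and $g$ are bounded wherever $\beta(t)\cdot g$ is bounded.\qed
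\end{corollary}

\begin{definition}
Let $Z\subseteq\A^p$ be a closed subvariety of dimension $d$, let $Q$ be an affine variety with a right action of an algebraic group $G$, and let $\Omega\supseteq\kk$ be a field. A \emph{test} with values in $Q$ consists of a field $C\supseteq\Omega$, an affine $C$-scheme $W$ of finite type with $\dim W\leq d$, and morphisms $y\colon W\to Q_C$ and $z\colon W\to Z_C$. A morphism $g\colon Z_\Omega\to G_\Omega$ \emph{passes} the test $(W,y,z)$ if $z$ is bounded at each place of $W$ at which $y\cdot g(z)$ is bounded.
\end{definition}

\begin{prop}\label{prop.test}
For each $\kk$-morphism $F\colon\A^L\to Q$ there are finitely many tests with the following property. If $g\colon Z_\Omega\to G_\Omega$ passes them and $\ell$ is generic over $\Omega$, then $F(s^{(a)})\cdot g\colon Z_{\Omega(\ell)}\to Q_{\Omega(\ell)}$ is finite for all large $a$.
\end{prop}

\subsection{Limits of subvarieties}

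Let $Y$ be an affine $C$-variety and let $\YY\subseteq\A^1\times Y$ be closed. Denote by $\partial\YY\subseteq Y$ the fiber over $\infty$ of the closure of $\YY$ in $\PP^1\times Y$. Then $\dim\partial\YY\leq\dim\YY-1$. If $(s,y)$ is a place of $\YY$, then
\begin{equation}\label{eq.limit}
s \text{ unbounded and } y \text{ bounded}\quad\Longrightarrow\quad \text{the reduction of } y \text{ lies in }\partial\YY .
\end{equation}
If $u$ is a one-parameter group acting on $Y$ and $Y'\subseteq Y$ is closed, we write $\lim u(s)Y'$ for $\partial\YY$, where $\YY$ is the closure of $\{(s,y)\mid y\in u(s)Y'\}$. This limit has dimension at most $\dim Y'$. It is $u$-stable, because translating (for $\GG_m$, scaling) the parameter fixes $\infty$. It is also stable under each group that is normalized by $u$ and preserves $Y'$, because such a group preserves every $u(s)Y'$.

\begin{lemma}\label{lem.word}
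A characterless group $M$ has directions $u_1,\dots,u_N$ with the following property. If $Y$ is an affine $M$-variety, $Y_0\subseteq Y_C$ is closed and $Y_j=\lim u_j(s)Y_{j-1}$, then $Y_N$ is stable under a Borel subgroup of $M$.
\end{lemma}

\begin{proof}
We may assume that $C$ is algebraically closed. Let $UT$ be a Borel subgroup, with $U$ unipotent and $T$ a torus. A Levi subgroup containing $T$ is semisimple, so $T$ is generated by its simple coroots. Choose normal subgroups $1=U_0\subset\dots\subset U_m=U$ of $U$ and directions with $U_j=u_j(\GG_a)U_{j-1}$. By induction, $Y_j$ is $U_j$-stable for $j\leq m$.

Suppose next that $Y'$ is stable under $UT'$ for a subtorus $T'\subseteq T$, and let $\alpha$ be a simple root. In the corresponding $\SL_2$ we have
\[
\begin{pmatrix}1&0\\ s&1\end{pmatrix}\begin{pmatrix}1&-1/s\\0&1\end{pmatrix}
=\begin{pmatrix}1/s&-1\\1&0\end{pmatrix}\begin{pmatrix}s&0\\0&1/s\end{pmatrix}.
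\]
The second matrix preserves $Y'$. The third is regular at $s=\infty$, with value $n_\alpha$, say. Hence $\lim u_{-\alpha}(s)Y'=n_\alpha\lim\alpha^\vee(s)Y'$, which is stable under the $n_\alpha$-conjugate of $UT'\alpha^\vee(\GG_m)$. We repeat this for all simple roots, each time conjugating the data by the elements $n_\alpha$ accumulated so far.
\end{proof}

\subsection{Separation of scales}\label{subsec.scales}

Both proofs argue by contradiction and use the same construction. Let $\ell$ be as in c). Suppose that for infinitely many $a$ we have a valued field $K_a\supseteq C(\ell)$, trivially valued on $C(\ell)$, and an unbounded point $t_a\in K_a^p$. Let $K$ be a non-principal ultraproduct of the $K_a$. It is a valued field, with valuation ring $R\supseteq C(\ell)$. Let $t\in K^p$ and $s\in K^L$ be the classes of $(t_a)_a$ and $(s^{(a)}(t_a))_a$.

For $1\leq j\leq L+1$, let $\tau_j\in|K^*|$ be the class of $(\max_i|t_{a,i}|^{a^{L+1-j}})_a$. Then $\tau_{L+1}=\max_i|t_i|>1$, and $\tau_j>\tau_{j+1}^m$ for all $m\in\mathbb N$. For $0\leq j\leq L$ put
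\[
R_j=\{x\in K\mid |x|\leq\tau_{j+1}^m\text{ for some }m\in\mathbb N\}.
\]
These are valuation rings, and $R_0\supset\dots\supset R_L\supset R$. Write $\mm_j$ for the maximal ideal and $\kappa_j$ for the residue field of $R_j$. For $i<j$, the ring $R_j/\mm_i$ is a valuation ring of $\kappa_i$ with residue field $\kappa_j$. With
\[
J=\{j\mid |\ell_j(t)|<\tau_{L+1}\}
\]
we have
\begin{equation}\label{eq.scales}
t\in R_L^p,\qquad s_j\in R_{j-1}\ \text{ for all } j,\qquad s_j\notin R_j\ \text{ for } j\notin J .
\end{equation}

Choose $i_0$ with $|t_{i_0}|=\tau_{L+1}$, and let $\delta$ be the reduction of $t/t_{i_0}\in R^p$. Then
\begin{equation}\label{eq.J}
|J|\leq\trdeg_C C(\delta).
\end{equation}
Indeed, $J$ is empty if $p=1$. For generic $\ell$, each $j\in J$ gives the relation $\ell_j(\delta)=0$, which expresses one coefficient of $\ell_j$ through $\delta$ and the others. Hence $pL\leq\trdeg_CC(\delta)+pL-|J|$.

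\subsection{The proofs of Propositions~\ref{prop.push} and~\ref{prop.test}}\label{subsec.proofs}

\begin{proof}[Proof of Proposition~\ref{prop.push}]
Let $u_1,\dots,u_L$ consist of $p$ consecutive copies of the sequence of Lemma~\ref{lem.word}, and put $\Gamma(s)=u_L(s_L)\cdots u_1(s_1)$. Suppose that for infinitely many $a$ there is a place $w_a$ at which the assertion fails. We apply Subsection~\ref{subsec.scales} to $t_a=t(w_a)$ and let $w\in W(K)$ be the class of $(w_a)_a$. Put $y_0=g(w)$ and $y_j=u_j(s_j)y_{j-1}$. Then $y_L\in Y(R)$. By \eqref{eq.scales} and descending induction, $y_j\in Y(R_j)$ for all $j$. Let $\bar y_j\in Y(\kappa_j)$ be the reduction.

Let $\bar t\in\kappa_L^p$ be the reduction of $t$ and put $q=\trdeg_CC(\bar t)$. The ring $R/\mm_L$ induces a non-trivial valuation on $C(\bar t)$, whose residue field contains $C(\delta)$. So \eqref{eq.J} gives $|J|\leq q-1\leq p-1$. Choose $q$ coordinates of $t$ with algebraically independent reductions, and let $C'$ be the field they generate over $C$. Then $C'\subseteq R_L$ and $\trdeg_{C'}C(w)\leq d-q$. Therefore $y_0$ lies in a closed subvariety $Y_0\subseteq Y_{C'}$ of dimension at most $d-q$. Define
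\[
Y_j=\lim u_j(s)Y_{j-1}\ \text{ if } j\notin J,\qquad Y_j=\overline{u_j(\GG_a)Y_{j-1}}\ \text{ if } j\in J .
\]
Then $\dim Y_j\leq d-q+|J|<d$ for all $j$.

We claim that $\bar y_j\in Y_j(\kappa_j)$. This is clear for $j=0$. For $j>0$, the image of $y_j$ in $Y(\kappa_{j-1})$ is $u_j(\bar s_j)\bar y_{j-1}$. It is bounded for $R_j/\mm_{j-1}$, with reduction $\bar y_j$. If $j\in J$, the claim follows because $Y_j$ is closed. If $j\notin J$, then $\bar s_j$ is unbounded by \eqref{eq.scales}, and the claim follows from \eqref{eq.limit}.

Since $|J|<p$, one of the $p$ copies contains no index from $J$. At the end of this copy, $Y_j$ is stable under a Borel subgroup. As $\dim Y_j<d$, it is empty by a). This contradicts the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.test}]
Let $J\subseteq\{1,\dots,L\}$ have complement $j_1<\dots<j_m$. Let $\YY_0\subseteq\A^m\times Q$ be the closure of the image of $s\mapsto(s_{j_1},\dots,s_{j_m},F(s))$. Put $\YY_i=\partial\YY_{i-1}\subseteq\A^{m-i}\times Q$, with $\partial$ taken in the first coordinate. Then $Y_J=\YY_m\subseteq Q$ has dimension at most $|J|$.

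For distinct indices $i_0,\dots,i_{|J|}\in\{1,\dots,p\}$, let $Z'$ be the generic fiber of
\[
(z_{i_1}/z_{i_0},\dots,z_{i_{|J|}}/z_{i_0})\colon Z_\Omega\setminus\{z_{i_0}=0\}\to\A^{|J|}_\Omega .
\]
It is an affine scheme of dimension at most $d-|J|$ over $\Omega(\A^{|J|})$. Our tests are the schemes $Y_J\times Z'$ with their two projections, for all $J$ and all choices of indices.

Suppose that $g$ passes these tests, and that for infinitely many $a$ there is an unbounded place $t_a$ of $Z$ at which $F(s^{(a)})\cdot g$ is bounded. Apply Subsection~\ref{subsec.scales} with $C=\Omega$, and take the set $J$ defined there. We have $F(s)\cdot g(t)\in Q(R)$ and $g(t)\in G(R_L)$, so $y=F(s)$ lies in $Q(R_L)$. Put $j_0=0$. By \eqref{eq.scales}, \eqref{eq.limit} and induction on $i$, the reduction of $(s_{j_{i+1}},\dots,s_{j_m},y)$ modulo $\mm_{j_i}$ lies in $\YY_i$. Hence the reduction $\bar y$ of $y$ modulo $\mm_L$ lies in $Y_J(\kappa_L)$.

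By \eqref{eq.J}, some $|J|$ coordinates of $\delta$ are algebraically independent over $\Omega$. The corresponding ratios $\bar t_i/\bar t_{i_0}\in\kappa_L$ generate a purely transcendental extension of $\Omega$ on which the valuation given by $R/\mm_L$ is trivial. So $(\bar y,\bar t)$ is a place of one of the tests. At this place $\bar y\cdot g(\bar t)$ is bounded and $\bar t$ is not, a contradiction.
\end{proof}

\section{General position}\label{sec.generic}

Let $G$ be a characterless group of dimension $n$ and $Z\subseteq\A^p$ a closed subvariety of dimension $d$. Fix an algebraically closed field $\KK$ of infinite transcendence degree over $\kk$. We write $Z^{(2)}$ for $Z\times Z$ without the diagonal, and $T^\circ Z$ for the Zariski tangent bundle $TZ$ without the zero section.

\begin{definition}
Let $\kk\subseteq C\subseteq\KK$ be a field. A morphism $f\colon Z_\KK\to G_\KK$ is \emph{$C$-generic} if the graph of $f\times f$ in $Z^{(2)}\times G^2$ and the graph of $\mathrm df$ in $T^\circ Z\times TG$ meet each subvariety $\Sigma$ defined over $C$ in dimension at most $\dim\Sigma-2n$.
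\end{definition}

\begin{remark}\label{rem.generic}
This property is preserved by all automorphisms of $Z\times G$ over $Z$ that are defined over $C$. In particular, it is preserved by left and right multiplication with morphisms $Z_C\to G_C$.
\end{remark}

A \emph{left shear} is an automorphism $x\mapsto u(h(x))x$ of $G_\KK$, where $u$ is a direction and $h$ is a function invariant under left translation by $u$. \emph{Right shears} are defined in the same way. Shears lie in $\SAut(G_\KK)$. We write $f\sim f'$ if a composition of shears carries $f$ to $f'$.

\begin{lemma}\label{lem.generic}
In both statements below, $c$ is a sufficiently long tuple of elements of $\KK$ that is algebraically independent over $\kk$. The conclusion holds for every field $C$ over which $c$ is algebraically independent.
\begin{enumerate}[leftmargin=*]
\item There is $\gamma\in E_G(Z_{\kk(c)})$ that is $C$-generic.
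\item If $n\geq2$ and $f\colon Z\to G$ is an embedding, there is a composition $\alpha$ of right shears defined over $\kk(c)$ such that $\alpha\circ f$ is $C$-generic.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following result of Kaliman \cite[Propositions~1.7 and~1.10]{Kal20}. Let $X\to P$ be a smooth morphism of smooth irreducible varieties. Let a group of automorphisms of $X$ over $P$ be transitive on all fibers and generated by a conjugation-invariant family of $\GG_a$-subgroups. Then there are members $H_1,\dots,H_m$ of the family and a dense open set $O\subseteq H_1\times\dots\times H_m=\A^m$ such that
\[
O\times X\to X\times_PX,\qquad (h_1,\dots,h_m,x)\mapsto(h_1\cdots h_mx,\,x)
\]
is smooth. This persists if members are added at either end, so one sequence serves two such actions.

For (1), let $E_G(\A^p)$ act on $(\A^p)^{(2)}\times G^2$ and on $T^\circ\A^p\times TG$, over the first factors. It is transitive on the fibers, because a function can have prescribed values at two points, or a prescribed value and derivative along a non-zero vector. For (2), let the group generated by the right shears act on $G^{(2)}$ and on $T^\circ G$, with $P$ a point. Both actions are transitive by \cite[Theorems~2.2 and~4.14, Remark~4.16]{AFKKZ} and \cite[Lemma~4.6]{FKZ}; this application appears in \cite[Section~2]{FvS23}.

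Apply the resulting family to the constant map $e$ in case (1) and to $f$ in case (2). By base change, the evaluation map $O\times Z^{(2)}\to Z^{(2)}\times G^2$ has fibers of dimension at most $m-2n$. So the preimage of $\Sigma$ has dimension at most $\dim\Sigma+m-2n$. Its fiber over the generic point $c$ of $O_C$ has dimension at most $\dim\Sigma-2n$. The count for tangent vectors is the same.
\end{proof}

Let $u$ be a direction whose ring of left invariants $\OO(G)^u$ is finitely generated. We write $\pi_u\colon G\to Q_u=\Spec\OO(G)^u$. The group $G$ acts on $Q_u$ from the right, and $\pi_u$ is equivariant. Quotients by characterless subgroups are quasi-affine \cite{Gro}, so $\pi_u$ is a principal $\GG_a$-bundle over an open subset of $Q_u$.

\begin{lemma}\label{lem.step}
Let $f\colon Z_\KK\to G_\KK$ be $\kk$-generic.
\begin{enumerate}[leftmargin=*]
\item If $n\geq\max\{2d+1,\dim TZ\}$ and $f$ is finite, then $f$ is an embedding.
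\item If $n>\max\{2d+1,\dim TZ\}$ and $\pi_u\circ f$ is finite, then $f\sim u(h)f$ for all $h\in\OO(Z_\KK)$. The same holds with left and right exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
(2): The variety $Z^{(2)}\times(G\times_{Q_u}G)$ has dimension at most $2d+n+1<2n$, so $\pi_u\circ f$ is injective. The variety $T^\circ Z\times\ker\mathrm d\pi_u$ has dimension at most $2n$, so $\mathrm d(\pi_u\circ f)$ kills only finitely many non-zero vectors. By scaling, it kills none. A finite injective morphism with injective differentials is an embedding. Hence $h=\tilde h\circ f$ for an invariant function $\tilde h$, and the shear $x\mapsto u(\tilde h(x))x$ carries $f$ to $u(h)f$. For (1), make the same count with the identity of $G$ in place of $\pi_u$.
\end{proof}

\begin{prop}\label{prop.exist}
Let $n\geq\max\{2d+1,\dim TZ\}$. For finitely many morphisms $g_i\colon Z\to G$ there is $\Lambda\in E_G(Z)$ such that all $\Lambda g_i$ are embeddings.
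\end{prop}

\begin{proof}
Borel subgroups of $G$ have dimension at least $n/2\geq d$. Take $\gamma$ from Lemma~\ref{lem.generic}(1) and $\ell$ generic over $\kk(c)$. By Proposition~\ref{prop.push} with $M=Y=G$, the maps $\Gamma(s^{(a)})\gamma g_i$ are finite for large $a$. They are $\kk(\ell)$-generic, hence embeddings. The identities expressing that the corresponding ring homomorphisms are onto involve only a finitely generated $\kk$-subalgebra of $\KK$. We specialize it to $\kk$.
\end{proof}

\section{Applications: Equivalence of embeddings into algebraic groups}

Theorems~\ref{A} and~\ref{B} will be deduced from the following result.

\begin{theorem}\label{thm.main}
Let $G$ be a characterless group and $Z$ an affine variety with $\dim G>\max\{2\dim Z+1,\dim TZ\}$. If $f_0,f_1\colon Z\to G$ are embeddings with $f_0^{-1}f_1\in E_G(Z)$ or $f_1f_0^{-1}\in E_G(Z)$, then they are specially equivalent.
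\end{theorem}

Products and inverses of maps to $G$ are always taken pointwise. Inversion exchanges the two hypotheses, so we treat the first one.

By the Levi decomposition, $G$ is isomorphic to $\GG_a^m\times S$ as a variety over $S=G/R_u(G)$. For either group structure, a map is elementary exactly if its $S$-component is. \emph{We therefore assume $G=\GG_a^m\times S$ throughout this section.} We keep the notation of Section~\ref{sec.generic} and the dimension hypothesis of Theorem~\ref{thm.main}.

\subsection{A subgroup and a set of directions}

\begin{lemma}\label{lem.setup}
There are a characterless subgroup $M\subset G$ and a set $\DD$ of directions of $G$ with the following properties.
\begin{enumerate}[leftmargin=*]
\item For each direction $u'$, the map $u'(s)$ is a product of maps $u(P(s))$ with $u\in\DD$ and $P\in\kk[s]$.
\item For $u\in\DD$, the ring $\OO(G)^u$ is finitely generated, and all orbits of Borel subgroups of $M$ in $Q_u$ have dimension at least $d$.
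\item Let $\Omega\supseteq\kk$ be algebraically closed and let $f\colon Z_\Omega\to G_\Omega$ be finite. Then there are $g\in G(\kk)$, $u_1,u_2\in\DD$ and a finite set $\mathcal F\subset\OO(G/M)$ such that
\begin{enumerate}[label=\alph*)]
\item the map $(\pi_{u_i},\mathcal F)\circ(fg)$ is finite for $i=1$ and for $i=2$;
\item $u_1$ and $u_2$ have no common fixed point in $G/M$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $m\geq1$, and write $G=\GG_a\times M$. Let $\DD$ consist of the directions $u(s)=(s,v(s))$, where $v\colon\GG_a\to M$ is any homomorphism. Then (1) is clear. We have $Q_u=M$ via $(t,x)\mapsto v(-t)x$, and $M$ acts freely on it. Its Borel subgroups have dimension at least $(n-1)/2\geq d$, which gives (2). For (3), take $g=e$, $u_1(s)=u_2(s)=(s,e)$ and $\mathcal F=\{t\}$.

Now let $G$ be semisimple of rank $r$. Fix opposite Borel subgroups $B,B^-$, and put $b=\dim B=(n+r)/2$. Then $b\geq d+2$. Choose a set $I$ of simple roots with
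\[
|I|=\min\{r,\ b-d-1\}\geq 1 .
\]
Let $P\supseteq B$ be the parabolic subgroup whose Levi factor has the simple roots outside $I$, and let $M$ be generated by the unipotent elements of $P$. Its Borel subgroup $B\cap M$ has dimension $b-|I|\geq d+1$. For $i\in I$, let $V_i$ be a simple $G$-module whose highest weight is a positive multiple of the $i$-th fundamental weight. Its highest weight vector $v_i$ is fixed by $M$. Let $\DD$ consist of the directions $\exp(s\xi)$ with $\xi$ regular nilpotent. For the facts on regular nilpotent elements used below, see \cite{Kos}.

(1): Let $U$ be a maximal unipotent subgroup containing $u'$, with lower central series $(U^k)_k$. For $\zeta\in\operatorname{Lie}U^k$ choose $\xi\in\operatorname{Lie}U$ such that $\xi$ and $\xi+\zeta$ are regular. Then $\exp(h(\xi+\zeta))\exp(-h\xi)\equiv\exp(h\zeta)$ modulo $U^{k+1}$, for all $h\in\kk[s]$. Descending induction on $k$ shows that all of $U(\kk[s])$ consists of products of the required form.

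(2): Each $u\in\DD$ is the restriction of a homomorphism $\varphi\colon\SL_2\to G$ to the upper unitriangular matrices. The ring $\OO(G)^u\simeq\OO(\A^2\times G)^{\SL_2}$ is finitely generated \cite{Gro}. Put $H=\varphi(\SL_2)$. Since $Q_u$ maps equivariantly to the affine variety $H\backslash G$, each stabilizer lies in a conjugate of $H$. Suppose that a stabilizer in $B\cap M$ has dimension at least $2$. Then its Lie algebra contains $h,\xi$ with $[h,\xi]=2\xi$ and $\xi$ regular nilpotent. All simple root components of $\xi$ are non-zero, so all simple roots take the value $2$ on $h$. Thus $hv_i\neq0$ for $i\in I$, a contradiction. So all orbits have dimension at least $b-|I|-1\geq d$.

(3): Fix $u\in\DD$ such that $\varphi$ maps the upper triangular matrices into $B$ and the lower ones into $B^-$. Then $\lambda(s)=\varphi(\operatorname{diag}(s,s^{-1}))$ is a regular dominant cocharacter. Let $\mathcal F$ consist of the coordinates of the maps $x\mapsto xv_i$, $i\in I$. Let $V$ be a simple $G$-module with regular highest weight and highest weight vector $v$. Let $\eta\in V^*$ and $\eta_i\in V_i^*$ be the coefficients of $v$ and $v_i$ in the weight decompositions. The closed $G\times G$-orbit in $\PP(\End V)$ is
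\[
\{[x_1v\otimes\eta x_2]\mid x_1,x_2\in G\}\simeq G/B\times B^-\backslash G .
\]
In it we consider the closed subset
\[
\Sigma=\{[v\otimes\eta x]\mid \eta_i(xv_i)=0\text{ for all }i\in I\}.
\]
The equations say that $x\in B^-\sigma B$ for a Weyl group element $\sigma$ that involves all simple reflections from $I$. Such a $\sigma$ has length at least $|I|$. So $\Sigma$ has codimension at least $n-b+|I|=\min\{b,\,n-d-1\}>d$ in the orbit.

\smallskip\noindent\textbf{Claim.} If $w$ is an unbounded place of $G$ at which $\pi_u$ and $\mathcal F$ are bounded, then $w$ is unbounded in $\End V$ and its reduction in $\PP(\End V)$ lies in $\Sigma$.

\smallskip
We may take $K$ algebraically closed, so that $R$ is strictly henselian. The image of $w$ in $H\backslash G$ is bounded, and $G\to H\backslash G$ is smooth and surjective. Hence $w=\varphi(y)x'$ with $y\in\SL_2(K)$ and $x'\in G(R)$. Take a $u$-invariant linear form $\epsilon$ on a $G$-module that generates a non-trivial simple $\SL_2$-module. The coordinates of $x\mapsto\epsilon x$ lie in $\OO(G)^u$, so $\epsilon\varphi(y)$ is bounded. This means that the second row of $y$ is bounded. Write $y=y_1\operatorname{diag}(s,s^{-1})y_2$ with $y_1,y_2\in\SL_2(R)$ and $|s|>1$. Then the reduction of $y_1$ is upper triangular. Thus $w=x_1\lambda(s)x$ with $x_1,x\in G(R)$ and $\bar x_1\in B$. As $\lambda$ is regular dominant, $w$ reduces to $[v\otimes\eta\bar x]$. As $\lambda(s)xv_i$ is bounded, $\eta_i(\bar xv_i)=0$. This proves the claim.

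\smallskip
The points at infinity of the image of $f(Z_\Omega)$ in $\End V$ form a closed subset $\Delta\subset\PP(\End V)_\Omega$ of dimension at most $d-1$. By Kleiman's theorem \cite{Kle}, applied in the closed orbit, $g_1\Delta g$ and $g_2\Delta g$ miss $\Sigma$ for general $(g_1,g_2,g)\in G^3$. This triple can be taken in $G(\kk)^3$. Put $u_i=g_i^{-1}ug_i$. If $\pi_{u_i}(fg)$ and $\mathcal F(fg)$ are bounded at a place of $Z_\Omega$, then the claim shows that $g_ifg$ is bounded there. Since $f$ is finite, a) follows. Finally, $u_i$ lies in only one Borel subgroup, and hence in only one conjugate of $P$, namely $g_i^{-1}Pg_i$. These two conjugates differ for general $g_1,g_2$, which gives b).
\end{proof}

\subsection{Right multiplications induced by automorphisms}

\begin{prop}\label{prop.right}
Let $\Omega\subseteq\KK$ be algebraically closed and let $f\colon Z_\Omega\to G_\Omega$ be a $\kk$-generic embedding. Let finitely many tests with values in varieties $Q_u$, $u\in\DD$, be given. Then there is $\Theta\in E_G(Z\times G)$, defined over $\kk$, with the following properties.
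\begin{enumerate}[leftmargin=*]
\item The map $(z,x)\mapsto(z,x\Theta(z,x))$ is an automorphism of $Z\times G$.
\item The map $\theta(z)=\Theta(z,f(z))$ passes all the tests, and $f\sim f\theta$.
\end{enumerate}
\end{prop}

\begin{proof}
Automorphisms as in (1) are closed under composition and preserve $\kk$-genericity. So we may proceed in stages. After a stage with multiplier $\theta$, we replace $f$ by $f\theta$ and each test $(W,y,z)$ by $(W,y\cdot\theta(z),z)$.

Take $g,u_1,u_2,\mathcal F$ from Lemma~\ref{lem.setup}(3). We first multiply by $g$, which is a composition of right shears. For $\phi\in\OO(G/M)$ and $\beta\in E_M(\A^1)$, the map
\begin{equation}\label{eq.nagata}
x\mapsto x\,\beta(\phi(x))
\end{equation}
is also a composition of right shears, and it preserves all functions on $G/M$. We apply one such map for each $\phi\in\mathcal F$ in turn. Each time we take $\beta$ from Corollary~\ref{cor.push}, for $t=\phi\circ f$ and the two current maps $\pi_{u_i}\circ f$; this is allowed by Lemma~\ref{lem.setup}(2). Suppose that the final $\pi_{u_i}\circ f$ is bounded at a place. Going backwards through the stages, we see that $\mathcal F(fg)$ and $\pi_{u_i}(fg)$ are bounded there for the original $f$. So we have achieved that $\pi_{u_1}\circ f$ and $\pi_{u_2}\circ f$ are finite.

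Consider now the functions
\begin{equation}\label{eq.register}
t=\phi(u_i(h)f)\in\OO(Z_\Omega),\qquad \phi\in\OO(G/M),\quad i\in\{1,2\},\quad h\in\OO(Z),
\end{equation}
where $\phi$ and $h$ are defined over $\kk$. They do not change when $f$ is multiplied on the right by a map to $M$. We claim that they span $\OO(Z_\Omega)$ over $\Omega$. Let $D_i$ be the vector field of the left action of $u_i$. Replacing $h$ by its scalar multiples, we see that the span contains $h\cdot(D_i\phi)(f)$. So it contains the ideal generated by all $(D_i\phi)(f)$. Since $G/M$ is quasi-affine, a common zero of all $D_i\phi$ would be a common fixed point of $u_1$ and $u_2$. There is none, and the claim follows.

Choose finitely many functions \eqref{eq.register} that generate the algebra $\OO(Z_\Omega)$, and treat them in turn. For such a $t$, take $\beta$ from Corollary~\ref{cor.push}, applied to the two maps $\pi_{u_j}\circ f$ with the function $t$, and to the map $y$ of each current test with the function $t\circ z$. We multiply $f$ by $\beta(t)$. This is induced by the automorphism
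\[
(z,x)\mapsto\bigl(z,\ x\,\beta(\phi(u_i(h(z))x))\bigr),
\]
which is of the form (1). By the choice of $\beta$, both maps $\pi_{u_j}\circ(f\beta(t))$ are again finite. Therefore
\[
f\ \sim\ u_i(h)f\ \sim\ u_i(h)f\beta(t)\ \sim\ f\beta(t).
\]
The outer equivalences come from Lemma~\ref{lem.step}(2), applied to $f$ and to $f\beta(t)$. The middle one comes from \eqref{eq.nagata}.

Suppose that after the last stage the map $y$ of a test is bounded at a place. Going backwards, we see that all the chosen functions $t\circ z$ are bounded there. They generate $\OO(Z_\Omega)$, so $z$ is bounded.
\end{proof}

\subsection{The proof of Theorem~\ref{thm.main}}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $c_0,c_1,c$ be tuples in $\KK$ that are jointly algebraically independent over $\kk$, and let $\Omega$ be the algebraic closure of $\kk(c_0,c_1,c)$. Lemma~\ref{lem.generic} gives $\gamma\in E_G(Z_{\kk(c)})$ and, for $i=0,1$, embeddings $\tilde f_i=\alpha_i\circ f_i$ defined over $\kk(c_i)$. Take $\Gamma\in E_M(\A^L)$ from Proposition~\ref{prop.push}, and linear forms $\ell$ with coefficients in $\KK$ that are generic over $\Omega$.

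By Lemma~\ref{lem.setup}(1), we can write $\gamma$ and $\Gamma$ as products of factors $u(h)$ with $u\in\DD$. By a \emph{tail} of such a product we mean the product of all factors to the right of a given factor, together with the direction $u$ of that factor. We apply Proposition~\ref{prop.right} to $\tilde f_i$ and the following tests:
\begin{itemize}[leftmargin=*]
\item $(Z_\Omega,\ \pi_u(\gamma'\tilde f_i),\ \mathrm{id})$ for each tail $(\gamma',u)$ of $\gamma$;
\item $(W,\ y\cdot(\gamma\tilde f_i)(z),\ z)$ for each tail $(\Gamma',u)$ of $\Gamma$ and each test $(W,y,z)$ that Proposition~\ref{prop.test} attaches to $F=\pi_u\circ\Gamma'$.
\end{itemize}
We obtain $f_i'=\tilde f_i\theta_i\sim f_i$. The map $f_i'$ lies in $f_i\cdot E_G(Z_{\kk(c_i)})$, and it is $\kk(c,\ell)$-generic by Remark~\ref{rem.generic}. Put $\Lambda=\Gamma(s^{(a)})\gamma$. We show that for large $a$
\[
f_0'\ \sim\ \Lambda f_0'\ \sim\ \Lambda f_1'\ \sim\ f_1' .
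\]

Let $(\Lambda',u)$ be a tail of $\Lambda$. By the choice of the tests and Proposition~\ref{prop.test}, the map $\pi_u(\Lambda'f_i')$ is finite for all large $a$. The map $\Lambda'f_i'$ is $\kk(c,\ell)$-generic, because $\Lambda'$ is defined over $\kk(c,\ell)$. Applying Lemma~\ref{lem.step}(2) to one factor after another gives $f_i'\sim\Lambda f_i'$.

Next, $(f_0')^{-1}f_1'$ lies in $E_G(Z_{\kk(c_0,c_1)})$. So there is a chain $f_0'=g_0,g_1,\dots,g_q=f_1'$ with $g_j=g_{j-1}u_j(h_j)$, where $u_j\in\DD$ and $h_j$ is defined over $\kk(c_0,c_1)$. Each $\Lambda g_j=\Gamma(s^{(a)})\gamma g_j$ is $\kk(c_0,c_1,\ell)$-generic, because $\gamma$ is. Let $\pi_j'\colon G\to Q'_j$ be the affine quotient by right translations with $u_j$. By inversion, Lemma~\ref{lem.setup}(2) holds for the left action of $M$ on $Q'_j$. We apply Proposition~\ref{prop.push} to $W=Z_\Omega$, the map $\pi_j'(\gamma g_{j-1})$ and the inclusion $t\colon Z\subseteq\A^p$. It shows that $\pi_j'(\Lambda g_{j-1})$ is finite for all large $a$. So $\Lambda g_{j-1}\sim\Lambda g_j$ by Lemma~\ref{lem.step}(2).

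Thus a composition of shears over $\KK$ carries $f_0$ to $f_1$. Their invariant functions have coefficients in a finitely generated $\kk$-subalgebra of $\KK$. A homomorphism from this algebra to $\kk$ turns them into shears over $\kk$, whose composition still carries $f_0$ to $f_1$.
\end{proof}

\subsection{Homotopy classes}

We use Stavrova's theorem \cite{Stv}: if all simple factors of a semisimple group $S$ have rank at least $2$ and $A$ is a regular $\kk$-algebra, then $K_1^S(A)\to K_1^S(A[x])$ is an isomorphism. The elementary subgroup in the definition of $K_1^S$ is generated by the root subgroups. For $A=\OO(Z)$ it equals $E_S(Z)$, since it contains $S(\kk)$ and every direction is conjugate into a given maximal unipotent subgroup.

\begin{proof}[Proof of Theorem~\ref{B}]
Elementary maps are null-homotopic. By Stavrova's theorem, null-homotopic maps $Z\to G$ are elementary. Hence $[Z,G]=K_1^S(\OO(Z))$. Each element of $\SAut(G)$ is joined to the identity by a family over $\A^1$, so the map in the theorem is well defined. Since $\dim TZ=2\dim Z$, it is injective by Theorem~\ref{thm.main} and surjective by Proposition~\ref{prop.exist}.
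\end{proof}

\subsection{Embeddings of affine spaces}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $Z=\A^d$. An equivalence over $\KK$ specializes to one over $\kk$, so we work over $\KK$. For a morphism $g\colon Z\to G$, the coset $E_G(Z)g$ contains embeddings by Proposition~\ref{prop.exist}. They are all equivalent by Theorem~\ref{thm.main}; let $[g]$ be their equivalence class. For $b\in E_G(Z)$ we have $[gb]=[g]$, because some $\Lambda\in E_G(Z)$ makes both $\Lambda g$ and $\Lambda gb$ embeddings. We must show that $[g]$ does not depend on $g$.

Every map $Z\to S$ lifts to the simply connected cover of $S$. Its components in the factors of rank at least $2$ are elementary by Stavrova's theorem. If $d\leq1$, the components in the factors $\SL_2$ are elementary by the Euclidean algorithm, and we are done. So let $d\geq2$. It suffices to prove $[g\Phi]=[g]$, where $N\subset G$ is a normal simple subgroup of dimension $3$ and $\Phi\colon Z\to N$ satisfies $\Phi(0)=e$. Let $\mathcal N$ be the group of all $b\colon Z\to N$ such that $[gb'b]=[gb']$ for every $b'\colon Z\to N$. We show that $\Phi\in\mathcal N$.

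The group $\bar G=G/N$ has dimension $\bar n\geq2d-1>d$, so its Borel subgroups have dimension at least $d$. Elementary maps to $\bar G$ lift to elementary maps to $G$. Fix $z_0\in Z$, and a finitely generated extension $C$ of $\kk$ over which $g$ and $z_0$ are defined. As in the proof of Proposition~\ref{prop.exist}, there is $\Lambda\in E_G(Z)$ such that the map $\psi\colon Z\to\bar G$ induced by $\Lambda g$ is finite and $C$-generic. Since $d+\bar n<2\bar n$, no other point has the same image as $z_0$, and $\mathrm d_{z_0}\psi$ is injective. By Nakayama's lemma there is $\sigma\in\OO(\bar G)$ with
\[
\sigma(\psi(z_0))\neq0\qquad\text{and}\qquad(\sigma\circ\psi)\cdot\OO(Z)\subseteq\psi^*\OO(\bar G).
\]

\smallskip\noindent\textbf{Claim.} For every morphism $\mu\colon\bar G\to N$ we have $\mu\circ\psi\in\mathcal N$.

\smallskip
Given $b'$, choose $\nu\in E_N(Z)$ that is generic, as a map to $N$, over a field of definition of $\Lambda gb'$. The map $f=\nu\Lambda gb'$ is finite. If $f(z)=f(z')$ with $z\neq z'$, then $\psi(z)=\psi(z')$, and $\nu(z')$ is determined by $z$, $z'$ and $\nu(z)$. Since $\psi$ is generic, these conditions define a subvariety of $Z^{(2)}\times N^2$ of dimension at most $(2d-\bar n)+3\leq4<6$. So $f$ is injective. The same count applies to tangent vectors, so $f$ is an embedding. The automorphism $x\mapsto x\,\mu(xN)$ of $G$ carries it to $f\cdot(\mu\circ\psi)$. This proves the claim.

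\smallskip
Now consider the morphism
\[
\A^1\times\A^1\times Z\to N,\qquad(y,\varepsilon,z)\mapsto\Phi(yz)^{-1}\Phi((y+\varepsilon)z),
\]
which is constant on $\varepsilon=0$. Let $x,y\in\OO(Z)$. Lift $x$, $y$ and the coordinates $z_i$ along $\psi$ to elements of $\sigma^{-1}\OO(\bar G)$, and substitute them with $\varepsilon=\sigma^kx$. If $k$ is large, depending only on $\Phi$, the result is a regular map $\mu\colon\bar G\to N$. Writing $\tau=(\sigma\circ\psi)^k$, we get from the claim that
\[
\Phi(yz)^{-1}\Phi((y+\tau x)z)\in\mathcal N\qquad\text{for all }x,y\in\OO(Z).
\]
As $z_0$ varies, the functions $\tau$ generate the unit ideal. Write $1=\sum_{j=1}^q\tau_jx_j$ and $y_i=\sum_{j\leq i}\tau_jx_j$. Then $\Phi$ is the product of the maps $\Phi(y_{i-1}z)^{-1}\Phi(y_iz)\in\mathcal N$ for $i=1,\dots,q$.
\end{proof}

\section{Non-equivalence results}

Here $\kk=\CC$. We use homotopy invariance and the localization sequence for Bloch's higher Chow groups $\CH^i(\,\cdot\,,j)$ \cite{Blo86,Blo94}. We also use the Mumford--Roitman theorem \cite{Mum,Roi} in the following form, which is recalled in \cite{Fed}. If a smooth affine variety $Y$ has a smooth compactification with a non-zero regular form of top degree, then $\CH_0(Y)\otimes\mathbb Q\neq0$.

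\begin{proof}[Proof of Proposition~\ref{C}]
Put $n=2d+1$, and let $V$ be a product of $d$ punctured elliptic curves. Some point $(P,Q)$ has infinite order in $\CH_0(V\times V)$. Proposition~\ref{prop.exist} applies to the variety $(V\times\{Q\})\cup(\{P\}\times V)$. It gives embeddings $f',f''\colon V\to G$ whose images meet only in $f'(P)=f''(Q)$, with independent tangent spaces there. Choose $\beta\in E_G(\A^1)$ with $\beta(0)=e$ such that
\[
\delta\colon V\times V\times\A^1\to G,\qquad(v,w,t)\mapsto f'(v)^{-1}f''(w)\beta(t)
\]
is \'etale at $(P,Q,0)$, and such that $\beta(1)^{-1}$ is not in the closure of $f'(V)^{-1}f''(V)$. This only prescribes the derivative of $\beta$ at $0$ and its value at $1$. Over an open set $T\subseteq\A^1$ containing $0$ and $1$, the fiber $\delta^{-1}(e)$ is the single reduced point $(P,Q,0)$. For $t\in T\setminus\{0\}$, the maps
\[
f_t=f'\sqcup f''\beta(t)\colon V\sqcup V\to G
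\]
are therefore embeddings, and they are all homotopic.

The point $e$ lies on a closed line, so it is zero in $\CH_0(G)$. Hence it is the boundary of a class $\vartheta\in\CH^n(G\setminus\{e\},1)$. Let $t$ now be the generic point of $T$. The class $\delta_t^*\vartheta\in\CH^n((V\times V)_{\CC(t)},1)$ has residue $[(P,Q)]$ at $t=0$. The class $\delta_1^*\vartheta$ is defined over $\CC$ and has residue zero.

Suppose that $f_t$ and $f_1$ are specially equivalent over the algebraic closure of $\CC(t)$. Then, over a finite extension of $\CC(t)$, they are joined by a family of embeddings parametrized by $\A^1$. This family gives a homotopy from $\delta_t$ to $\delta_1$ inside $G\setminus\{e\}$. So $\delta_t^*\vartheta-\delta_1^*\vartheta$ vanishes over a finite extension and is torsion. Then $[(P,Q)]$ is torsion, a contradiction. Finally, the algebraic closure of $\CC(t)$ is isomorphic to $\CC$ over a countable field of definition of $G$, so the example exists over $\CC$.
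\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $X$ be the given variety, and let $Y\subset\A^{n-1}$ be the zero set of $y_1^n+\dots+y_{n-1}^n-1$. Since $Y$ is smooth, so is $X$. As a suspension over an affine space, $X$ is flexible \cite{AKZ}. In particular all constant maps to $X$ are homotopic, and hence all maps $\A^1\to X$ are joined by chains of homotopies. The closure of $Y$ in $\PP^{n-1}$ is smooth with trivial canonical bundle. So some $y\in Y$ is non-zero in $\CH_0(Y)$.

The divisor $\{u=0\}\subset X$ is $\A^1\times Y$, and its complement is $\GG_m\times\A^{n-1}$. For $n\geq3$ we have
\[
\CH^{n-1}(\GG_m\times\A^{n-1},1)=\CH^{n-1}(\Spec\CC,1)\oplus\CH^{n-2}(\Spec\CC)=0 .
\]
By localization, the map $\CH_0(Y)\simeq\CH_1(\A^1\times Y)\to\CH_1(X)$ is injective. So the line $\A^1\times\{y\}$ has non-zero class in $\CH_1(X)$. On the other hand, a line in the closed subvariety $\{v=1\}\simeq\A^{n-1}$ has class zero. No automorphism of $X$ maps one of these lines onto the other.
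\end{proof}

\end{document}
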